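\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Claim}[2]{\medbreak\noindent\textbf{Claim #1.} #2\par\smallskip\noindent}
\newcommand{\qedclaim}{\hfill$\triangle$\par\medskip}

\title{Computing the Order Dimension of Planar Maps\\ in Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brightwell and Trotter bounded the dimension of the vertex-edge-face poset $\PP_M$ and of the vertex-face poset $\QQ_M$ of a planar map $M$ by four, and asked when it is at most three. Felsner and Nilsson answered this for $\PP_M$ when $M$ is a maximal path-like map. We treat both posets and all planar maps. We prove:
\begin{itemize}
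\item The conditions $\dim(\PP_M)\le3$ and $\dim(\QQ_M)\le3$ are each characterized by a coloring of a series-parallel decomposition of $M$, with a fixed finite set of colors and local rules.
\item Both $\dim(\PP_M)$ and $\dim(\QQ_M)$ can be computed in linear time.
\end{itemize}
In particular, recognizing the maps with $\dim(\QQ_M)\le3$ is not NP-hard unless P${}={}$NP. This settles a question of Brightwell and Trotter.
\end{abstract}

\section{Introduction}

A \emph{planar map} $M$ is a plane drawing of a finite multigraph. It may have loops, parallel edges and bridges, and it need not be connected. The poset $\PP_M$ has the vertices, edges and faces of $M$ as its three ranks. Two elements of different ranks are comparable when they are incident, and distinct elements of the same rank are incomparable. Deleting the edges from $\PP_M$ leaves the poset $\QQ_M$. The \emph{dimension} of a poset is the least number of linear orders having the poset as their intersection.

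Schnyder~\cite{Sch} proved that a simple graph is planar exactly when its vertex-edge poset has dimension at most 3. With the faces included, one more linear order suffices, and it is needed for 3-connected maps~\cite{BT93}.

\begin{thm}[Brightwell and Trotter \cite{BT97}]\label{thm:bt}
Every planar map $M$ satisfies $\dim(\PP_M)\le4$.
\end{thm}

Brightwell and Trotter asked for a description of the maps with $\dim(\PP_M)\le3$ and of those with $\dim(\QQ_M)\le3$. They also asked whether recognizing the latter is NP-hard. The closest earlier work on these problems is that of Felsner and Nilsson, from which we use the following result.

\begin{thm}[Felsner and Nilsson \cite{FN}]\label{thm:fn}
A planar map $M$ containing a subdivision of $K_4$ has $\dim(\QQ_M)=\dim(\PP_M)=4$.
\end{thm}

Felsner and Nilsson further showed that $\dim(\PP_M)\le3$ forces the graphs of $M$ and of its dual to be outerplanar. For \emph{maximal path-like} maps, that is, triangulated polygons whose interior dual is a path, they characterized $\dim(\PP_M)\le3$ by an edge coloring and gave a linear time algorithm. Four cases were left open: non-triangular faces, other drawings of outerplanar graphs, non-simple maps, and maps that are not 2-connected. For $\QQ_M$ they asked whether the problem is NP-hard already for 2-connected outerplane maps. Later, Felsner, Musta\c{t}\u{a} and Pergel~\cite{FMP} proved that deciding dimension at most 3 is NP-complete for general posets of height~2.

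\subsection{Our contributions}

We solve both recognition problems without any restriction on the map. The input is the multigraph together with the boundary walks of each face.

\begin{thm}\label{thm:main}
Given a planar map $M$ with a total of $n$ vertices and edges, one can compute $\dim(\PP_M)$ and $\dim(\QQ_M)$ in time $O(n)$.
\end{thm}

By Theorem~\ref{thm:fn}, only maps with series-parallel blocks matter. Their posets decompose along separators with at most four elements, which we call gates. The difficulty is that a linear extension may interleave the two sides of a gate in an arbitrarily complicated way. We show that a bounded amount of information about each side is nevertheless enough.

In Section~\ref{sec:webs} we represent posets by curved triangles, in a way that permits cutting and pasting. In Section~\ref{sec:gate} we adapt such a representation to a given gate. In Section~\ref{sec:exchange} we assign one of finitely many types to each separation at a gate, so that separations of equal type can exchange sides. Section~\ref{sec:color} derives the characterization by colorings (Theorem~\ref{thm:color}) and the algorithm.

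Several ingredients have precedents. Representing 3-dimensional posets by triangles is standard, see~\cite{FMP}, and triangles for both vertices and faces appear in~\cite{GLP}. The passage from local directions to global coordinates is analogous to Tamassia's theorem on orthogonal drawings~\cite{Ta}, and our twist is a relative of spirality~\cite{DLV}. The final step is the Myhill--Nerode method for graphs, see~\cite{AF}.

\subsection{Tools from dimension theory and topology}

A poset has dimension at most 3 if and only if it embeds in $\RR^3$ with the coordinatewise order. The embedding can be chosen so that no two elements share a coordinate~\cite{Tr}. We write $\vee$ and $\wedge$ for the coordinatewise maximum and minimum.

A \emph{marked map} is a connected planar map $M$ with a set $X$ of \emph{marked} edges. Its poset is the subposet of $\PP_M$ consisting of the vertices, the faces and the edges in $X$. This covers both $\PP_M$ and $\QQ_M$. It also covers disconnected maps, whose components can be joined by unmarked bridges. Passing to the dual map reverses the poset.

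Throughout, \emph{bounded} means bounded by a computable constant that does not depend on the map. All diffeomorphisms preserve orientation. We use the following standard facts.
\begin{itemize}
\item A smooth nowhere zero vector field on the plane has no half-orbit contained in a compact set (Poincar\'e--Bendixson).
\item The tangent of a simple closed curve turns by $\pm2\pi$ in total (Hopf).
\item A finite complex covered by subcomplexes whose nonempty intersections are contractible is homotopy equivalent to the nerve of the cover~\cite{Bj}.
\item Smoothly drawn plane graphs of bounded size, whose nodes are endpoints, corners, transversal crossings or transversal T-junctions, fall into a bounded number of diffeomorphism classes.
\item In a planar surface with a bounded number of holes and distinguished boundary points, disjoint essential arcs fall into a bounded number of classes of parallel arcs. An arc is \emph{essential} unless it cuts off a disk without a distinguished point.
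\end{itemize}

\section{Webs and pictures}\label{sec:webs}

A \emph{web} is a triple $\theta=(\theta_1,\theta_2,\theta_3)$ of smooth real functions on the plane such that, with the convention $\theta_{j+3}=\theta_j+2\pi$,
\[
0<\theta_{j+1}-\theta_j<\pi\qquad\text{for all integers }j.
\]
Its \emph{normals} are $n_i=(\cos\theta_i,\sin\theta_i)$. An \emph{$i$-curve} is a curve that is everywhere orthogonal to $n_i$, and a \emph{web curve} is an $i$-curve for some $i$. A \emph{triangle} is a closed disk whose boundary consists of a 1-curve, a 2-curve and a 3-curve, its \emph{sides}. It is \emph{upper} if the normals of its sides point outward, and \emph{lower} if they point inward.

Two operations make webs flexible. First, a diffeomorphism transports the three families of curves together with their positive sides. It thus takes a web to a web, determined up to a common additive multiple of $2\pi$. Second, if $\theta,\theta'$ are webs and $\lambda:\RR^2\to[0,1]$ is smooth, then $\lambda\theta'+(1-\lambda)\theta$ is a web.

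A surface $\Sigma\subset\RR^3$ is \emph{decreasing} if, over each of the three coordinate planes, it is the graph of a smooth function with negative partial derivatives. Distinct points of $\Sigma$ are incomparable. Identify $\Sigma$ with the plane via $(x_1,x_2)$. The gradients of $x_1,x_2,x_3$ then define a web. Level curves of different coordinates meet exactly once. Hence the upper triangles are the sets $\{q\in\Sigma:q\le a\}$ with $a$ above $\Sigma$, and the lower triangles are the sets $\{q\in\Sigma:q\ge a\}$ with $a$ below $\Sigma$. We call $a$ the \emph{apex}.

A nonempty intersection of triangles is the region between two continuous graphs over an interval, so it is contractible. We also note that
\begin{equation}\label{eq:between}
\begin{gathered}
\text{if $a\le b$, with $a$ on or below $\Sigma$ and $b$ on or above $\Sigma$,}\\
\text{then $a\le q\le b$ for some $q\in\Sigma$.}
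\end{gathered}
\end{equation}

\begin{lemma}\label{lem:straight}
Every web can be changed outside a given compact set so that it becomes diffeomorphic to the web of a decreasing surface.
\end{lemma}

\begin{proof}
By a convex combination, make the web constant outside a large round disk, with normals $n_i^0$. Consider the unit vector field obtained by rotating $n_i$ through a right angle. By Poincar\'e--Bendixson, every orbit leaves the disk in both directions. Having left, it is straight and does not return. So every orbit starts with a ray, on which $\langle n_i^0,q\rangle$ is constant. Let $x_i$ take this value on the whole orbit.

The function $x_i$ is smooth, its level sets are single orbits, and its gradient is a positive multiple of $n_i$. It differs from $\langle n_i^0,q\rangle$ by at most the diameter of the disk. For $j\ne i$ it follows that $x_j$ is strictly monotone along each level set of $x_i$ and takes all real values there. Thus $(x_i,x_j)$ is a global coordinate system. Finally, the three gradients satisfy a linear relation with positive coefficients at every point. So the image of $(x_1,x_2,x_3)$ is a decreasing surface.
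\end{proof}

Let $\PP$ be the poset of a marked map. A \emph{picture} of $\PP$ consists of a web, a lower triangle $\Delta_v$ for each vertex, a point $\Delta_e$ for each marked edge, and an upper triangle $\Delta_F$ for each face, subject to two conditions:
\begin{itemize}
\item elements of different ranks are comparable if and only if their sets meet;
\item for distinct elements of equal rank, neither set contains the other.
\end{itemize}

\begin{prop}\label{prop:picture}
If $\PP$ has a picture, then $\dim(\PP)\le3$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:straight}, we may assume that the picture lies on a decreasing surface. Send each vertex and face to its apex and each edge to its point. By~\eqref{eq:between}, elements of different ranks get comparable images exactly when their sets meet, and the lower rank then gets the smaller image. For equal ranks, comparable images would give nested sets.
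\end{proof}

We need two quantities that measure how a web rotates.

\paragraph{Shift.}
Suppose that $\Delta$ is a triangle of the same kind, with the same $i$-sides, for two webs $\theta$ and $\theta'$. On the $i$-side, $\theta_i'-\theta_i$ is a constant multiple of $2\pi$. At any point, the three differences $\theta_i'-\theta_i$ are within $\pi$ of each other. Hence the multiple is the same on all three sides. We call it the \emph{shift} at $\Delta$. For the same reason, two such triangles whose boundaries meet have equal shifts. A side with shift zero remains a web curve in every convex combination of $\theta$ and $\theta'$.

\paragraph{Twist.}
The \emph{twist} of a piecewise smooth arc without cusps is the total turning of its tangent, corners included, minus the increase of $\theta_1$ along it. A web curve has twist less than $\pi$ in absolute value, and a simple closed curve has twist $\pm2\pi$. Applying a diffeomorphism to the arc and the web changes the twist by less than $2\pi$. Indeed, in each tangent plane it preserves the cyclic order of directions and the two directions of the 1-curve.

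An arc is \emph{tame} if all its subarcs have bounded twist. Two points of a triangle are joined within it by a bounded number of web curves, via its boundary. Moreover, a connected union of a bounded number of tame arcs made of web curves contains a tame arc between any two of its points: take a shortest chain of the arcs, and follow each until it first meets the next.

\section{Pictures around a gate}\label{sec:gate}

Fix a marked map $(M,X)$ whose poset $\PP$ has dimension at most 3. A \emph{gate} is a set $S$ consisting of one vertex and one face, or of two vertices and two faces, such that each vertex of $S$ lies on each face of $S$. Fix a gate $S$. A \emph{component} $C$ will mean a component of the comparability graph of $\PP-S$. In a picture we put
\[
K_C=\bigcup_{x\in C}\Delta_x,\qquad \Gamma=\bigcup_{s\in S}\partial\Delta_s .
\]

\subsection{Tight pictures}

Two faces are \emph{tied} if they have a common lower bound outside $S$. Two vertices are tied if they have a common upper bound outside $S$. If $|S|=4$ and neither the two vertices nor the two faces of $S$ are tied, we call these two pairs \emph{exempt}.

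A picture is \emph{tight} if untied pairs that are not exempt have disjoint triangles, and the picture is in general position. The latter means that boundaries of different triangles meet only in transversal crossings of two sides, and that no point $\Delta_e$ lies on a side.

\begin{lemma}\label{lem:tight}
The poset $\PP$ has a tight picture.
\end{lemma}

\begin{proof}
Embed $\PP$ in $\RR^3$ with distinct coordinates. Let $L$ consist of the vertices and the points $F\wedge G$ for untied, non-exempt pairs of faces. Let $U$ consist of the faces and the points $u\vee v$ for untied, non-exempt pairs of vertices.

There is no relation $a\le b$ with $a\in U\cup X$ and $b\in L\cup X$, other than $e\le e$. A relation $e\le F\wedge G$ or $u\vee v\le e$ would tie the pair. If $u\vee v\le F\wedge G$ and both pairs are untied, then $S=\{u,v,F,G\}$ and the pairs are exempt. The remaining cases contradict the order of $\PP$ directly.

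Consequently the function
\[
f(q)=\min_{b\in L\cup X}\ \max_i\,(q_i-b_i)
\]
is nonpositive on $L$, zero on $X$ and positive on $U$. It is monotone, and $f(q+(t,t,t))=f(q)+t$. Fix a small $\delta>0$. Smooth $f$ by convolution and add $\varepsilon(q_1+q_2+q_3)$ with $\varepsilon>0$, keeping the change on $L\cup X\cup U$ much smaller than $\delta$. The level set $\Sigma$ of the new function at $\delta$ is a decreasing surface with $L$ below it and $U$ above it.

Move the points of $X$ onto $\Sigma$ in direction $(1,1,1)$. They move by $O(\delta)$, so no comparison of coordinates changes. Using the vertices and faces as apices gives a picture, in general position for generic $\delta$. Two faces whose meet is below $\Sigma$ have disjoint triangles, and dually for vertices.
\end{proof}

\begin{lemma}\label{lem:disks}
In a tight picture, the sets $K_C$ are pairwise disjoint, connected and simply connected. For $s\in S$, the set $K_C\cap\Delta_s$ is connected or empty.
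\end{lemma}

\begin{proof}
Elements outside $S$ whose sets meet are comparable or tied, so they belong to the same component. This gives disjointness, and connectedness is clear. Place the picture on a decreasing surface and identify elements with their apices. From~\eqref{eq:between} we get:
\begin{itemize}
\item[(a)] If the triangles of two faces meet and $y$ is a common lower bound, then $\Delta_y$ meets their intersection. The dual holds for vertices.
\item[(b)] If vertices $v,w$ lie on faces $F,G$, then $\Delta_v\cap\Delta_w$ meets both $\Delta_F$ and $\Delta_G$, or $\Delta_F\cap\Delta_G$ meets both $\Delta_v$ and $\Delta_w$.
\end{itemize}
For (b), distinguish whether $v\vee w$ is below the surface or not.

A \emph{wedge} of $M$ is the space between two consecutive edge ends at a vertex. Draw a graph $R$ on the sphere by placing a node in each face and joining it to the vertices through all wedges of that face. Each edge of $M$ now lies in a quadrangle, possibly with repeated nodes. For a marked edge, add a node joined to the four corners of its quadrangle. Adjacency in $R$ is comparability in $\PP$. Note that $S$ is connected in $R$, and so is $S-s$ for every $s\in S$.

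Consider the nerve of $\{\Delta_x:x\in C\}$. By (a), each closed walk in it is homotopic to a closed walk of $R$ in $C$. A cycle of $R$ in $C$ has all of $S$ on one side. Its other side is a disk whose nodes all belong to $C$. A triangular region of this disk is a chain $v<e<F$ and spans a simplex of the nerve. The boundary of a quadrangular region is null-homotopic by (b). So the nerve, and with it $K_C$, is simply connected.

For the last assertion we may assume, by duality, that $s$ is a face $F$. By (a), every nonempty set $\Delta_x\cap\Delta_F$ with $x\in C$ meets $\Delta_y$ for some $y\in C$ with $y<F$. It remains to connect the sets of two such elements $y,y'$ within $K_C\cap\Delta_F$.

Close a $y$--$y'$ path of $R$ in $C$ to a cycle through $F$. One side of this cycle contains no element of $S-F$. The edges of $R$ at $F$ on that side describe a part of the boundary walk of $F$, leading from $y$ to $y'$. No vertex of this walk is in $S$, and no face of an unmarked edge on it is in $S-F$. Shorten the walk to a path in $M$, representing $y$ or $y'$ by its midpoint if it is an edge.

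An unmarked edge $vw$ of this path is not a bridge, since otherwise $y$ and $y'$ would be separated in $\PP-F$. So it has a second face $H\notin S$. By (b), the set $(\Delta_v\cup\Delta_H\cup\Delta_w)\cap\Delta_F$ connects $\Delta_v\cap\Delta_F$ to $\Delta_w\cap\Delta_F$. For a marked edge $e$, the point $\Delta_e$ makes the connection. All elements used belong to $C$.
\end{proof}

\subsection{Untwisting}

The set $\Gamma$ can be disconnected, and a component may spiral many times between two parts of it. We show that such spirals can be removed. Let $\sim$ be the equivalence relation on $S$ generated by the pairs $s,t$ for which $\partial\Delta_s$ and $\partial\Delta_t$ meet, or are joined by a tame arc contained in some $K_C$.

\begin{lemma}\label{lem:untwist}
There is a tight picture in which $s\sim t$ whenever some $K_C$ meets both $\partial\Delta_s$ and $\partial\Delta_t$.
\end{lemma}

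\begin{proof}
Start with any tight picture, and let $\Phi$ be the set of faces in $S$. A vertex $x$ of $M$ \emph{floats} if its faces are exactly those in $\Phi$, and $\Delta_x$ lies in the interior of $\Delta_F$ for all $F\in\Phi$. Floating faces are defined dually.

\Claim{A}{If $v<F$ are in $S$ and neither floats, then $v\sim F$.}
If the two boundaries are disjoint, the triangles are nested. By duality, let $\Delta_v$ be the inner one. If $v$ lies on a face $H\notin S$, then $\Delta_H$ meets $\Delta_v$ and is not contained in $\Delta_F$. So it contains the required tame arc. Otherwise $\Phi=\{F,G\}$, and $\Delta_v$ is not in the interior of $\Delta_G$. Then $\partial\Delta_G$ meets $\Delta_v$ and is not contained in $\Delta_F$, so it meets both boundaries.
\qedclaim

We are done if no element of $S$ floats. By duality, assume that a vertex of $S$ floats. Then no face of $S$ floats, and $\Gamma_0=\bigcup_{F\in\Phi}\partial\Delta_F$ is connected. So all non-floating elements of $S$ are equivalent.

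The floating vertices and the marked edges between them form a graph. Let $T$ be the vertex set of a connected component of this graph that meets $S$. There are at most two such sets, and we treat them one after the other. Put $Y=\bigcup_{x\in T}\Delta_x$. An \emph{anchor} is a vertex outside $T$ joined to $T$ by a marked edge, and such an edge is \emph{terminal}.

If $T$ is incident with no marked edge, then no $K_C$ meets $Y$ and there is nothing to do. Otherwise, note that a marked edge at a floating vertex lies on exactly the faces in $\Phi$. In particular no pair is exempt. By tightness, a triangle of $T$ meets the triangle of another vertex only if the two vertices are joined by a marked edge.

\Claim{B}{Let $w$ be an anchor. Every point of $\Delta_w$ is joined to $\Gamma_0$ by a bounded number of web curves. These lie in $\Delta_w$, or in $\Delta_w\cup\Delta_H$ for a face $H\notin S$ with $\Delta_H\cap Y=\emptyset$.}
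The vertex $w$ lies on all faces in $\Phi$ but does not float. So either $\Delta_w$ meets $\Gamma_0$, or $w$ lies on a face $H\notin S$. In the second case $\Delta_H$ avoids $Y$ and is contained in no $\Delta_F$ with $F\in\Phi$.
\qedclaim

Our goal is to arrange that \emph{any two points of $Y$ are joined by a tame arc of web curves in $Y$}. This suffices. It gives tame arcs between the triangles of $T\cap S$ and, if there is an anchor, from these triangles to $\Gamma_0$. The portions of these arcs outside the vertex triangles of $S$ lie in the sets $K_C$. Hence the vertices of $T\cap S$ are equivalent to each other, and also to the faces in $S$ if there is an anchor. If there is none, every $K_C$ meeting $Y$ is contained in $Y$ and meets no $\partial\Delta_s$ with $s\notin T$.

The goal holds automatically if $|T|\le4$, and it is not needed if $|\Phi|=1$ and there is no anchor. Exclude these cases.

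If $|\Phi|=1$, all marked edges at $T$ are bridges. So $T$ and its anchors form a tree whose nonadjacent vertices are untied. If $\Phi=\{F,G\}$, all marked edges at $T$ separate $F$ from $G$. Since the pattern $F,G,F,G$ cannot occur around a vertex, each vertex of $T$ has at most two marked edges. So $T$ is a path or a cycle. If it has no anchor, remove one vertex from $T$ so that a path remains, and treat this vertex as the only anchor. Removing one triangle from $Y$ does not affect our goal. In all cases $Y$ is now a disk, and in each $\Delta_x$ with $x\in T$ the overlaps with the neighbors of $x$ are pairwise disjoint.

\medskip\noindent\emph{Labels.}
Give the $i$-side of a lower triangle the \emph{position} $2i$ modulo 6, and give the corners the intermediate odd positions. Positions increase counterclockwise. If two lower triangles overlap and are not nested, one of the two apices is smaller than the other in exactly one coordinate $i$. The corner $2i+3$ of its triangle then enters the other triangle through side $2i$. Thus each marked edge at $T$ has positions at its two ends, and they differ by 3. A corner of a triangle of $T$ is used by at most one edge.

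Regard the anchor ends of the terminal edges as distinct leaves. Choose one of them as the root, and direct the edges away from it. The root edge gets as its \emph{label} its position at its tail, taken in $\{0,\dots,5\}$. Suppose $e$ enters $x\in T$ and has label $\ell(e)$. Walk counterclockwise around $\Delta_x$, starting at the overlap belonging to $e$, and number the positions $\ell(e)-3,\dots,\ell(e)+3$. The outgoing edges $e_1,\dots,e_k$, in the order they are met, get the numbers of their positions as labels. This gives a form of Schnyder's vertex rule:
\begin{equation}\label{eq:rule}
\begin{gathered}
\ell(e)-3\le\ell(e_1)\le\dots\le\ell(e_k)\le\ell(e)+3,\\
\text{with equality only between even numbers.}
\end{gathered}
\end{equation}

Cut $\partial Y$ open at the root edge. Each piece of a side on it has received an even number. At an edge with even label $m$, the boundary passes from side $m$ of the tail to side $m-2$ of the head, and later returns from $m+2$ to $m$. For odd $m$ it passes from $m-1$ to $m-3$, and returns from $m+3$ to $m+1$. We use the same formulas to number the sides of the anchors where they meet $\partial Y$.

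The number therefore changes by $\pm2$ at every corner of the boundary. Since $|\theta_{j\pm1}-\theta_j|<\pi$, we obtain:
\begin{equation}\label{eq:normal}
\begin{gathered}
\text{the angle of the inner normal, followed along the boundary,}\\
\text{equals $\theta_j$ on each piece with number $2j$.}
\end{gathered}
\end{equation}
In particular, the twist of a subarc of the cut boundary is $\pi/3$ times the difference of the numbers at its ends, up to a bounded error.

\Claim{C}{The labels of the terminal edges are bounded.}
Let $wx$ be the root edge and $x'w'$ another terminal edge, with $x,x'\in T$. If $\Delta_x$ meets $\Delta_{x'}$, use~\eqref{eq:rule}. Otherwise, a bounded number of web curves lead from $\Delta_x$ to $\Delta_{x'}$ and avoid the other triangles of $T$. For $w=w'$ take them in $\Delta_w$, and for $w\ne w'$ use Claim~B and $\Gamma_0$. They contain a tame arc from $\partial\Delta_x$ to $\partial\Delta_{x'}$ whose interior avoids $Y$. Together with a subarc of the cut boundary it forms a simple closed curve. So this subarc has bounded twist, and the claim follows.
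\qedclaim

Fix an even constant $c$ such that all terminal labels lie in $[-c,c]$. Replace each label $\ell$ by $\ell'=\max(-c,\min(\ell,c))$.

\Claim{D}{The labels $\ell'$ satisfy~\eqref{eq:rule}.}
Truncation is monotone and does not increase distances, so the inequalities persist. An odd new label is unchanged, so two outgoing edges cannot share one. Suppose $\ell'(e_k)=\ell'(e)+3$ is odd. Then $\ell(e)$ must have changed, and $\ell'(e)\ne c$. So $\ell(e)<-c$ and $\ell(e_k)=-c+3>\ell(e)+3$, a contradiction. The first inequality is symmetric.
\qedclaim

\noindent\emph{Redrawing.}
In a constant web, draw an ordinary lower triangle for the root. Recursively, draw each child as a much smaller triangle overlapping its parent at the position prescribed by $\ell'$, keeping the order of the children. Rule~\eqref{eq:rule} says that the positions occur in the correct cyclic order and that no corner is needed twice. So this can be done in general position and without other overlaps. Let $Y'$ be the union of the new triangles of $T$.

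Take thin disk neighborhoods $N$ of $Y$ and $N'$ of $Y'$. Each terminal edge contributes an arc of its anchor's boundary to $N$ and to $N'$. This arc is a piece of one side, or two pieces meeting in a corner. Apart from these arcs and the sides of the triangles of $T$, no side of the picture meets $N$. The terminal labels and their cyclic order are unchanged, so there is a diffeomorphism $N'\to N$ matching these arcs side by side. Let $\theta'$ be the image of the constant web.

We check that $\theta'$ has the same shift against $\theta$ on all these arcs. Take two terminal edges that are consecutive along the cut boundary. Follow the boundary of the union of $Y$ and the anchor triangles, from where it enters $N$ along the first anchor to where it leaves $N$ along the second. The old and the new version of this curve are simple arcs across $N$ with the same initial and final segments. Hence they have the same total turning. The numbers $2j$ and $2j'$ of these segments depend only on the two terminal labels. By~\eqref{eq:normal},
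\[
\theta_{j'}(\text{end})-\theta_j(\text{start})=\theta'_{j'}(\text{end})-\theta'_j(\text{start}),
\]
so the two shifts agree.

Subtract the common shift from $\theta'$. Replace $\theta$ by a convex combination that equals $\theta'$ near the image of $Y'$ and equals $\theta$ outside $N$. The anchor triangles remain triangles. Use the new triangles for $T$, and put the points of the edges into the corresponding overlaps. The result is a tight picture in which all numbers on $\partial Y$ are bounded. So the cut boundary is tame. Every triangle of $T$ meets it, and our goal is reached.
\end{proof}

\subsection{The frame}

Fix a picture as in Lemma~\ref{lem:untwist}. By Lemma~\ref{lem:disks}, thin regular neighborhoods $D_C$ of the sets $K_C$ are pairwise disjoint closed disks. We take them smooth and transversal to $\Gamma$. Each $D_C$ meets the same curves $\partial\Delta_s$ as $K_C$, and $D_C\cap\Delta_s$ is connected or empty.

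Choose finitely many tame arcs witnessing the relation $\sim$, and perturb them into smooth arcs in general position inside the disks. Start with the plane graph $\Gamma$. As long as one of the arcs has its ends in different connected parts of the current graph, add a subarc that joins two different parts and is otherwise disjoint from the graph. This adds at most three tame arcs, the \emph{links}.

The resulting plane graph is the \emph{frame}. Its \emph{nodes} are the corners and crossings of $\Gamma$ and the ends of the links. The frame has bounded size, and \emph{each $D_C$ meets at most one connected part of it}.

\section{Exchanging the sides of a gate}\label{sec:exchange}

There can be arbitrarily many components. We first show that almost all of them can be moved next to each other.

A \emph{band} is a smoothly embedded rectangle that avoids the nodes and links and meets $\Gamma$ only in finitely many disjoint segments joining its two long sides. These segments are its \emph{rungs}. An arc \emph{traverses} the band if it lies in the band and crosses each rung exactly once. A disk traverses the band if it contains such an arc. The disk $D_C$ is \emph{thin} if it lies in the interior of a band with at most eight rungs and traverses that band.

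\begin{lemma}\label{lem:thin}
All but a bounded number of the disks $D_C$ are thin.
\end{lemma}

\begin{proof}
Only a bounded number of disks contain a node, and we discard them. They include all disks that meet a link. Disks that avoid the frame are thin. Any other disk $D$ is cut by $\Gamma$ along disjoint \emph{chords} into \emph{patches}. The adjacency graph of the patches is a tree. As $D\cap\Delta_s$ is connected, a path in this tree never returns to $\Delta_s$ after leaving it. Therefore
\begin{equation}\label{eq:twice}
\text{a path in the tree crosses $\partial\Delta_s$ at most once in each direction.}
\end{equation}

Each of these disks crosses an edge of the frame. So a fixed fraction of the non-thin ones traverse a common band with one rung. The lemma follows by repeated use of the next claim.

\Claim{A}{Suppose that $m\ge3$ non-thin disks traverse a band with $k\ge1$ rungs. Then $k\le8$, and at least $(m-2)/c$ of them traverse a band with $k+1$ rungs, where $c$ is a constant.}
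Choose a traversing arc in each disk. Let $Z$ be the part of the band between the first and last rungs and between the two outermost arcs. Shorten the rungs to their parts in $Z$, and discard the two outermost disks. Let $D$ be one of the remaining disks. A chord of $D$ that meets a rung is contained in it. So the traversing arc gives a path $p$ in the tree of $D$, and~\eqref{eq:twice} yields $k\le2|S|\le8$.

A patch of $D$ incident with a rung either lies in $Z$, or is attached to the first or last rung from outside. We call the latter patches \emph{outer}. An arc from a rung back to the same rung is \emph{trivial} if, with a segment of the rung, it bounds a disk whose interior avoids the frame. An outer patch is \emph{idle} if all its chords lie on one rung and all arcs in it between two of its chords are trivial.

Suppose all outer patches are idle. Then $D$ consists of these patches and patches in $Z$. Add to $Z$ the idle patches and the disks cut off by their trivial arcs. A thin neighborhood of the result is a band with $k$ rungs containing $D$. So $D$ is thin, a contradiction.

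Choose a non-idle outer patch $b$ nearest to $p$ in the tree. By symmetry, assume that $b$ is the last patch of $p$, or lies off $p$ and is reached from $p$ through the last rung. Consider the tree path from the first patch of $p$ to $b$. Its intermediate patches are idle or lie in $Z$. It starts outside the first rung and ends outside the last, so it crosses every rung an odd number of times. By~\eqref{eq:twice}, it crosses each exactly once.

Realize this path by an arc. Continue it through $b$ along a nontrivial arc to another chord, and across that chord. Such a continuation exists: if all arcs in $b$ from the entry chord to other chords were trivial, then $b$ would be idle.

At least half of the $m-2$ disks are continued at the same end of $Z$, say the last. Their continuations are disjoint arcs in one face of the frame. With the nodes and the ends of the rungs as distinguished points, these arcs are essential. So a fixed fraction of them are parallel, and span a rectangle from a part of the last rung to a new rung disjoint from that part.

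Append this rectangle to the part of $Z$ spanned by the corresponding arcs. The new rung is reached from outside $Z$, so the only remaining rung it could overlap is the first. In that case it would lie within the first rung of $Z$, and our arcs would cross this rung twice in the same direction, contrary to~\eqref{eq:twice}. Hence a thin neighborhood of the union is a band with $k+1$ rungs.
\qedclaim
This proves the lemma.
\end{proof}

A \emph{separation} $(A,S,B)$ of the poset of a marked map consists of a gate $S$ and a partition of the other elements into two unions of components, either of which may be empty. The elements of $S$ are listed in some order, vertices first. Given a second separation $(A',S',B')$ with $|S'|=|S|$, we identify $S'$ with $S$ and write $A+B'$ for the union of the posets on $A\cup S$ and $S\cup B'$. Each element of $S$ is minimal in both or maximal in both. So $A+B'$ is a poset with no relation between $A$ and~$B'$.

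\begin{prop}\label{prop:exchange}
To every separation of the poset of a marked map of dimension at most $3$ one can assign one of a bounded number of types, so that the following holds. If $(A,S,B)$ and $(A',S',B')$ have the same type, then $|S|=|S'|$ and $\dim(A+B')\le3$.
\end{prop}

\begin{proof}
Take a picture, disks and a frame as in Section~\ref{sec:gate}. A \emph{move} is a diffeomorphism of the plane that is the identity near the nodes and links and maps each edge of the frame to itself. The image of the web under a move has the same triangles $\Delta_s$. Along a link it differs from the original web by a constant multiple of $2\pi$. Hence its shift is constant on each connected part of the frame.

\medskip\noindent\emph{Sorting the components.}
Call two bands equivalent if a move takes one to the other. The class of a band is determined by the topological type of the plane graph formed by its center line and the labeled frame. So bands with at most eight rungs fall into a bounded number of classes. Assign to each thin disk the class of a band witnessing that it is thin.

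A thin disk also \emph{contains} a band of its class, namely a narrow neighborhood of its traversing arc. This band can be split lengthwise into any number of disjoint bands of the same class. For each class that occurs, select one thin disk and two disjoint bands of this class inside it. Using a separate move for each disk, put all thin disks of the class that belong to $A$ disjointly into the first band. Put those that belong to $B$ disjointly into the second. Each disk takes along its triangles and its own image of the web. The non-thin disks stay in place.

Call the selected bands and the non-thin disks \emph{containers}. They are pairwise disjoint and bounded in number, and each belongs to $A$ or to $B$. Each meets at most one connected part of the frame, and meets each $\Delta_s$ in a bounded number of connected pieces.

\medskip\noindent\emph{Separating $A$ from $B$.}
Two disjoint connected pieces of $\Delta_s$ cannot appear in the pattern $a,b,a,b$ on $\partial\Delta_s$. A cyclic word on $r$ letters without this pattern changes its letter at most $2r$ times. So each $\partial\Delta_s$ alternates only a bounded number of times between containers of $A$ and of $B$. Each link lies inside a container. Hence there is a smooth function that is positive on the containers of $A$, negative on those of $B$ and near infinity, and has a bounded number of zeros on the frame.

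Choose this function generically. Its zero set then consists of disjoint closed curves transversal to the frame. For each pair of containers, one of $A$ and one of $B$, keep one of the curves that separates them. The kept curves are bounded in number and cross the frame a bounded number of times. Label each region between them with $A$ or $B$, in accordance with the containers in it.

\medskip\noindent\emph{The type.}
The \emph{diagram} consists of the frame, the kept curves and the labels of the regions, with the $i$-side of $\Delta_s$ labeled $(s,i)$. Up to diffeomorphism there is a bounded number of diagrams. Fix a representative of each, and transport the whole construction to the representative.

Let $\theta$ and $\theta'$ be the webs of two original pictures, transported to the same representative. The links are tame for both, so $\theta_1'-\theta_1$ varies by a bounded amount along each link. Thus the shifts at triangles $\Delta_s$ in the same connected part of the frame differ by a bounded amount. Call $\theta$ and $\theta'$ equivalent if the shift is constant on each connected part. It follows that there is a bounded number of equivalence classes. The \emph{type} of the separation is its diagram together with the class of its web.

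\medskip\noindent\emph{The exchange.}
Suppose two separations have the same type, and let $\theta$ be the transported web of the first. In the common diagram, keep the triangles of $S$, the moved disks of $A$ from the first construction, and the moved disks of $B'$ from the second. These disks are pairwise disjoint, because those of $A$ and those of $B'$ lie in differently labeled regions.

Each disk comes with a web. Its shift against $\theta$ is constant on the one connected part of the frame that the disk may meet. Subtract this constant. Within each disk, replace $\theta$ by a convex combination with the web of the disk, equal to the latter near the moved set $K_C$ and equal to $\theta$ near the boundary of the disk.

In the resulting web, the triangles of $A$, $S$ and $B'$ are all still triangles. Each component has kept its intersections and containments, both internally and with $S$, and different components are disjoint. So we have a picture of $A+B'$. The proof of Proposition~\ref{prop:picture} gives $\dim(A+B')\le3$.
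\end{proof}

\section{Decompositions and their colorings}\label{sec:color}

We build marked maps from two sorts of pieces. A \emph{branch} is a marked map with a root wedge. Its gate consists of the vertex and the face of that wedge. A \emph{network} is a connected marked plane graph in a disk, meeting the boundary in two distinct vertices, its \emph{poles}. Its gate consists of the two poles and the two faces along the boundary of the disk. We use the following operations, in which every new edge may be marked or unmarked.
\begin{itemize}
\item[(i)] Create the branch with one vertex and no edge.
\item[(ii)] Join two branches at their root wedges, identifying their root vertices and their root faces.
\item[(iii)] Add a pendant edge in the root wedge of a branch, and move the root to the new vertex.
\item[(iv)] Add an empty loop in the root wedge of a branch, and move the root into the new face.
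\item[(v)] From four branches, form the network consisting of one edge between the poles, with a branch inserted on each side of each end.
\item[(vi)] Compose two networks in series or in parallel.
\item[(vii)] Close a network with a new edge between its poles, drawn outside the disk. Root the result at the first pole, on the left of the new edge.
\end{itemize}
A \emph{decomposition} is a rooted expression tree built from these operations.

\begin{lemma}\label{lem:parse}
Every branch with $n\ge1$ edges and no subdivision of $K_4$ has a decomposition of size $O(n)$. In time $O(n)$ one can find a decomposition of a given branch or detect that it contains a subdivision of $K_4$.
\end{lemma}

\begin{proof}
Using (ii), we may assume that the root face has only one wedge at the root vertex. The two edge ends next to this wedge then belong to the same block. The rest of the map consists of branches inserted in the other wedges of that block. If the block is a bridge or a loop, use (iii) or (iv).

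Otherwise the block is 2-connected and has no subdivision of $K_4$. Deleting any edge $uv$ from it leaves a series-parallel network with poles $u$ and $v$~\cite{Du}. Delete the appropriate edge next to the root wedge and use (v)--(vii). Each inserted branch is assigned to an edge of the network next to its wedge.

The blocks can be found in linear time. Testing whether they are series-parallel and decomposing them also takes linear time~\cite{VTL}. Parallel parts are composed in the order given by the drawing.
\end{proof}

A \emph{coloring table} consists of a finite set of colors, some of them \emph{accepting}, and one rule for each operation. The rule gives the color of a node as a function of the colors of its children. A table thus colors every decomposition in a unique way.

\begin{thm}\label{thm:color}
There is a computable coloring table such that the following are equivalent for every marked map $(M,X)$, with any choice of root wedge.
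\begin{itemize}
\item[\rm(i)] The poset of $(M,X)$ has dimension at most $3$.
\item[\rm(ii)] The map $M$ contains no subdivision of $K_4$, and the root of some, equivalently every, decomposition of $(M,X)$ gets an accepting color.
\end{itemize}
\end{thm}

\begin{proof}
A \emph{context} $\gamma$ is a decomposition of a branch in which one subtree, possibly the whole tree, has been replaced by a hole. Inserting a decomposition $t$ of the correct sort gives a decomposition $\gamma[t]$. Call it \emph{good} if the poset of its map has dimension at most 3.

No operation identifies two distinct elements of the same argument. Only gate elements are identified with other elements or receive new incidences. Hence $t$ defines a separation $(A,S,B)$ of the poset of $\gamma[t]$, where $S$ is the gate of $t$ and $A$ consists of the other elements of $t$. The poset on $A\cup S$ depends only on $t$, and the poset on $S\cup B$ depends only on $\gamma$.

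For $t,t'$ of the same sort, write $t\equiv t'$ if $\gamma[t]$ and $\gamma[t']$ are good for exactly the same contexts $\gamma$. Let $\tau(t)$ be the set of types of the separations defined by $t$ in all good decompositions $\gamma[t]$.

Suppose that $\tau(t)=\tau(t')$ and that $\gamma[t]$ is good. Then some good $\gamma'[t']$ has the same type as $\gamma[t]$. By Proposition~\ref{prop:exchange}, $\gamma[t']$ is good. By symmetry $t\equiv t'$. So the number of classes of $\equiv$ is at most a computable constant $r$.

Replacing an argument of an operation by an equivalent one gives an equivalent result, since the operation and its other arguments can be absorbed into the context. The classes therefore serve as the colors of a table. The accepting colors are the classes of good branch decompositions. Together with Theorem~\ref{thm:fn} and Lemma~\ref{lem:parse}, this proves the equivalence.

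It remains to compute the table. By cutting out repeated classes along a path, we find a member of depth at most $r$ in every class. By cutting out repeated pairs of classes, we can distinguish inequivalent decompositions by a context whose hole has depth at most $r^2$. The subtrees off the path to the hole can be taken of depth at most $r$. So the table is determined by the dimensions of a known finite list of posets.
\end{proof}

\subsection{Algorithmic aspects}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Mark all edges of $M$ to obtain $\PP_M$, or none to obtain $\QQ_M$. Connect the map with unmarked bridges, choose a root wedge, and apply Lemma~\ref{lem:parse}. If there is a subdivision of $K_4$, the dimension is 4 by Theorem~\ref{thm:fn}.

Otherwise, color the decomposition from the leaves to the root, with one table lookup per node. If the color of the root is not accepting, the dimension is 4 by Theorems~\ref{thm:bt} and~\ref{thm:color}. If it is accepting, the dimension is at most 3.

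In the last case it remains to test for dimensions 1 and 2. A poset has dimension 1 exactly when it is a chain. Dimension at most 2 can be tested in time linear in the number of elements and comparable pairs~\cite{MS}, and this number is $O(n)$ here.
\end{proof}

\section{Concluding remarks}

Theorem~\ref{thm:main} settles the recognition problem in all four cases left open for $\PP_M$ in~\cite{FN}, and for $\QQ_M$ on all planar maps. For maximal path-like maps, the results of~\cite{FN} remain more explicit in two respects, and these suggest further problems.
\begin{itemize}
\item Our coloring table is computable, but the bound on its size is enormous and we have not determined it. Is there a short list of rules, or a short description of the obstructions?
\item Our algorithm returns the dimension but no linear extensions. Can three linear extensions realizing the poset be found in linear time whenever they exist?
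\end{itemize}

\end{document}
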